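\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Leb}{\mathcal{L}^{2}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Schmidt's problem for arcs and conics]{On Schmidt's problem for circular arcs and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k \geq 3$, and let $P \subset [0,1]^{2}$ be a set of $n$ points. Schmidt asked in 1972 whether $k$ points of $P$ must lie in a rectangle of area $o(1/n)$. We prove that the answer is positive, for every $k$, if the rectangle is allowed to bend: some annular sector of area $o(1/n)$ contains $k$ points of $P$. For elliptic annuli we obtain the area bound $n^{-1-\eta}$, where $\eta = \eta(k) > 0$. The problem for straight rectangles remains open for $k \geq 4$.

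The power saving is based on the smoothing property of the $X$-ray transform, and on a resampling lemma which keeps $P$ equidistributed around a curve while the curve is forced through new points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on almost collinear points}
This paper concerns the existence of many points close to a common curve in an arbitrary finite planar set. We begin with what is known for lines.

Let $P \subset [0,1]^{2}$ with $|P| = n$. By the pigeonhole principle, some horizontal strip of width $O(k/n)$ contains $k$ points of $P$. For $k = 3$, Roth \cite{Roth51} showed that one can do better in terms of area: three points of $P$ span a triangle of area $o(1/n)$. This was the first upper bound of substance in Heilbronn's triangle problem. Roth later obtained a power saving \cite{Roth72}, and Cohen, Pohoata and Zakharov \cite{CPZ25} reached the bound $n^{-7/6+o(1)}$.

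Schmidt \cite{Schmidt} asked for the analogue with more points. Must $P$ contain $k$ points whose convex hull has area $o(1/n)$? Equivalently, must some rectangle of area $o(1/n)$ contain $k$ points of $P$? This is \cite[Conjecture 2]{CPZ23}, and it is open for every $k \geq 4$. The known improvements over the pigeonhole bound concern the constant in front of $1/n$, see \cite{GR,BG}.

A related family of questions measures width instead of area. Beck \cite{Beck} proved that if $P$ has one point in each cell of a $\sqrt{n} \times \sqrt{n}$ grid, then three points of $P$ lie in a strip of width $o(1/n)$. The \emph{occupancy problem}, popularised by Bourgain and studied by Carbery \cite{Carbery} and Demeter and Zhang \cite{DZ}, asks whether there are sets $P$ with $O(1)$ points in every strip of width $1/n$. This is unresolved even for Beck's sets, which are suggested in \cite{DZ} as natural candidates. Random sets have at most $O(\log n/\log\log n)$ points in each such strip.

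\subsection{The problem for curves}
We solve Schmidt's problem, for all $k$, when segments are replaced by circular arcs. An \emph{annular sector} is a set of the form
\[ \{c + r(\cos\theta,\sin\theta) : r \in [r_{1},r_{2}], \, \theta \in [\theta_{1},\theta_{2}]\}, \qquad c \in \R^{2}, \ 0 \leq r_{1} \leq r_{2}. \]

\begin{thm}\label{thmA}
For every $k \geq 3$ and $\epsilon > 0$ there exists $n_{0}$ such that the following holds for $n \geq n_{0}$. If $P \subset [0,1]^{2}$ and $|P| = n$, then some annular sector of area at most $\epsilon/n$ contains $k$ points of $P$.
\end{thm}

For conics there is a power saving. An \emph{elliptic annulus} is the image of a set $\{z : r_{1} \leq |z| \leq r_{2}\}$, where $0 \leq r_{1} \leq r_{2}$, under an invertible affine map. Throughout the paper,
\[ \eta = \eta(k) := 10^{-4k-6}. \]

\begin{thm}\label{thmB}
For every $k \geq 3$ there exists $n_{0}$ such that the following holds for $n \geq n_{0}$. If $P \subset [0,1]^{2}$ and $|P| = n$, then some elliptic annulus of area at most $n^{-1-\eta}$ contains $k$ points of $P$.
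\end{thm}

In both theorems the family of curves is fixed, while $k$ is arbitrary. To our knowledge, no bound beyond the pigeonhole order $1/n$ was previously known for all $k$ for any fixed family of planar algebraic curves of bounded degree.

\begin{remark}
These results fall short of Schmidt's original problem. The proofs use the bending in an essential way, and they give nothing new for straight rectangles. Section \ref{s:ideas} explains where the argument stops.
\end{remark}

\subsection{An occupancy estimate}
Theorem \ref{thmB} is deduced from the following statement, which controls width rather than area.

\begin{thm}\label{thmC}
There is an absolute constant $C$ such that the following holds whenever $k \geq 3$ and $n^{\eta} \geq C$. Let $P \subset [0,1] \times [-1,1]$ be a $\tfrac{1}{10}n^{-1/2}$-separated set with $|P| \geq n^{1-3\eta}$. Then there exist $a,b \in [-4,4]$, and a polynomial $g$ of degree at most $3$ with coefficients bounded in absolute value by $Cn^{-9/10}$, such that
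\[ |y - a - bx - g(x)| \leq 2n^{-1-10\eta} \]
for at least $k$ points $(x,y) \in P$.
\end{thm}

\begin{remark}
The condition $n^{\eta} \geq C$ permits $k \sim \log\log n$. Each of Beck's sets has an $n^{-1/2}$-separated subset of cardinality $\sim n$. Therefore it has $\gtrsim \log\log n$ points within distance $1/n$ of a single cubic graph. So these sets never have bounded occupancy with respect to cubic graphs.
\end{remark}

\subsection{Proof ideas and challenges}\label{s:ideas}
The $k$ points are collected one at a time, at rapidly increasing distances from a fixed base point. Viewed at the scale of the next point, the points collected so far look like a single multiple point. They stay close to the curve under all moderate perturbations which fix the base point.

The difficulty is that passing through the earlier points is a very rare event for a curve. An estimate valid for most curves says nothing about such events. In principle, the surroundings of every such curve could be devoid of further points of $P$.

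The remedy is to use only the randomness which remains \emph{after} the earlier points have been fixed. Cubic graphs through the base point and one new point still form a $2$-parameter family. Two parameters are enough to compute variances, and this shows that $P$ stays equidistributed around most members of the family. That is Proposition \ref{prop:resample}. The initial equidistribution comes from the smoothing property of the $X$-ray transform. The use of $L^{2}$-estimates for thin strips in Heilbronn's problem goes back to Roth \cite{Roth72}, see also \cite{CPZ23}. Deriving incidence estimates directly from $X$-ray smoothing is a technique used by Orponen \cite{Orponen}.

Circles have one parameter less, so only first moments survive the choice of a new point. In that case the counter assumption supplies a pointwise upper bound for the density of $P$, which can replace the variance estimate at the price of a qualitative conclusion. We implement this on a compact space of point configurations. Solan, Solomon and Weiss \cite{SSW} used dynamics on a similar space to find many points in small convex sets, under the much stronger hypothesis that $P$ meets every convex set of a given area.

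For straight lines, no parameters remain once the base point and the new point are fixed, and both arguments break down.

\subsection*{Notation}
The notation $X \lesssim Y$ means that $X \leq CY$ for an absolute constant $C$, and $X \sim Y$ means that $X \lesssim Y \lesssim X$. We write $|\cdot|$ for both cardinality and Lebesgue measure. Planar Lebesgue measure is also denoted $\Leb$. For a function $\lambda$ on $\R$ we abbreviate $\lambda(I) := \int_{I} \lambda$.

\section{Equidistribution via the $X$-ray transform}\label{s:xray}

In this section we find a strip in which the set $P$ from Theorem \ref{thmC} resembles a product measure.

\subsection{Uniform sets}
Set $A := 225$.

\begin{definition}\label{def:uniform}
Let $\lambda \colon \R \to [0,A]$ be a Borel function, let $I_{0} \subset \R$ be an interval, let $\epsilon \in (0,1)$, and let $N \geq 1/\epsilon$. A finite set $P \subset \R^{2}$ is \emph{$(N,\epsilon)$-uniform over $I_{0}$ with profile $\lambda$} if the following two conditions hold.
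\begin{itemize}
\item[(U1)] For all intervals $I \subset I_{0}$ and $J \subset [-1,1]$,
\[ \big| N^{-1}|P \cap (I \times J)| - \lambda(I)|J| \big| \leq \epsilon. \]
\item[(U2)] We have
\[ \sum |p - p'|^{-1} \leq \epsilon^{1/20}N^{2}, \]
where the sum runs over the pairs $p,p' \in P \cap (I_{0} \times [-1,1])$ with $0 < |p - p'| \leq \epsilon^{1/10}$.
\end{itemize}
\end{definition}

Both conditions pass to subintervals of $I_{0}$. We record one consequence of (U1). Let $I \subset I_{0}$ with $|I| \leq 1$, and let $F$ be a function on $I \times [-1,1]$ whose supremum norm and Lipschitz constant are at most $L$. Then
\begin{equation}\label{eq:lip}
\Big| \frac{1}{N}\sum_{p \in P \cap (I \times [-1,1])} F(p) - \int_{I}\int_{-1}^{1} F(x,y)\lambda(x) \, dy \, dx \Big| \lesssim \epsilon^{1/3}L.
\end{equation}
To see this, split $I \times [-1,1]$ into $\lesssim \epsilon^{-2/3}$ rectangles of diameter $\lesssim \epsilon^{1/3}$, replace $F$ by a constant on each, and apply (U1) to each rectangle.

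\subsection{The $X$-ray transform}
For a bounded, compactly supported Borel function $f$ on $\R^{2}$, write
\[ Rf(a,b) := \int_{\R} f(x,a + bx) \, dx. \]
The next lemma is a form of the classical fact that $R$ gains half a derivative, see \cite{Natterer} or \cite[Section 2]{Orponen}.

\begin{lemma}\label{lem:xray}
For all $s \in \R$,
\[ \iint_{\R^{2}} |Rf(a + s,b) - Rf(a,b)|^{2} \, da \, db \lesssim |s| \, \|f\|_{2}^{2}. \]
\end{lemma}

\begin{proof}
The Fourier transform of $Rf(\cdot,b)$ at $\xi$ equals $\hat{f}(-b\xi,\xi)$. By Plancherel and the inequality $|e^{2\pi i s\xi} - 1|^{2} \lesssim |s\xi|$, the left hand side is
\[ \lesssim |s| \iint |\hat{f}(-b\xi,\xi)|^{2}|\xi| \, db \, d\xi = |s| \, \|\hat{f}\|_{2}^{2}. \qedhere \]
\end{proof}

\subsection{Finding a uniform strip}

\begin{proposition}\label{prop:start}
Let $P$ and $n$ be as in Theorem \ref{thmC}, with $C$ sufficiently large. Put $H := n^{-1/5}$ and $\epsilon := n^{-1/100}$. There exist $(a,b) \in [-3,3] \times [0,1]$ and $\lambda \colon \R \to [0,A]$, supported on $[0,\tfrac{3}{2}]$ and satisfying $\lambda(\R) \geq n^{-3\eta}/12$, such that
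\[ P' := \{(x,(y - a - bx)/H) : (x,y) \in P\} \]
is $(nH,\epsilon)$-uniform over $[-1,3]$ with profile $\lambda$.
\end{proposition}

\begin{proof}
Let $\delta := n^{-1/2}$, $N := nH$, and $f := \sum_{p \in P} \mathbf{1}_{p + [0,\delta]^{2}}$. The separation of $P$ gives $f \leq A$. Also $\int f = |P|/n \geq n^{-3\eta}$. Write
\[ \lambda_{a,b}(x) := f(x,a + bx) \quad \text{and} \quad \Omega := [-3,3] \times [0,1]. \]
Then $\lambda_{a,b}(\R) \leq 2A$ and $\int_{\Omega} \lambda_{a,b}(\R) \, da \, db = \int f$. Hence the set
\[ \Omega' := \{(a,b) \in \Omega : \lambda_{a,b}(\R) \geq n^{-3\eta}/12\} \]
has measure $\gtrsim n^{-3\eta}$.

Let $\mathcal{I}$ be a partition of $[-1,3]$ into $\lesssim 1/\epsilon$ intervals of length at most $\epsilon/(100A)$, and set
\[ D(a,b) := \sum_{I \in \mathcal{I}} \int_{-1}^{1} |\lambda_{a + Hv,b}(I) - \lambda_{a,b}(I)| \, dv. \]
Note that $\lambda_{a,b}(I) = R(f\mathbf{1}_{I \times \R})(a,b)$. By Lemma \ref{lem:xray} and Cauchy-Schwarz,
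\[ \int_{\Omega} D \lesssim \epsilon^{-1}H^{1/2} = \epsilon^{9}. \]
Since $n^{3\eta} \leq \epsilon^{-1}$, there exists $(a,b) \in \Omega'$ with $D(a,b) \leq \epsilon^{2}$. Fix this pair, and let $\lambda := \lambda_{a,b}$.

We check (U1). Let $I \subset [-1,3]$ and $J \subset [-1,1]$ be intervals, and consider the parallelogram
\[ \Pi := \{(x,y) : x \in I \text{ and } (y - a - bx)/H \in J\}. \]
The $2\delta$-neighbourhood of $\partial \Pi$ has area $\lesssim \delta$, so $|P \cap \Pi|/n = \int_{\Pi} f + O(\delta)$. Dividing by $H$,
\[ \frac{|P' \cap (I \times J)|}{N} = \int_{J} \lambda_{a + Hv,b}(I) \, dv + O(n^{-3/10}). \]
The interval $I$ is a union of elements of $\mathcal{I}$ and at most two shorter intervals. So the last integral differs from $\lambda(I)|J|$ by at most $D(a,b) + \epsilon/10$. This proves (U1).

For (U2), note that distinct points of $P'$ are at distance $\gtrsim \delta$. A disc of radius $r \gtrsim \delta$ corresponds, in the original coordinates, to a subset of a rectangle with dimensions $\sim r \times rH$. It therefore contains $\lesssim (r/\delta)(1 + rH/\delta)$ points of $P'$. Summing over dyadic radii, we get for each $p \in P'$ that
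\[ \sum_{\substack{p' \in P' \\ 0 < |p - p'| \leq \epsilon^{1/10}}} |p - p'|^{-1} \lesssim \delta^{-1}\log n + \epsilon^{1/10}H\delta^{-2} \lesssim \epsilon^{1/10}N. \]
By (U1), only $\lesssim N$ points $p$ are relevant, and (U2) follows.
\end{proof}

\section{A resampling lemma}\label{s:resample}

The next proposition is the inductive step. It finds a much thinner strip, curved in a partly prescribed way, in which the set is again uniform. The profile does not change.

\begin{proposition}\label{prop:resample}
There is an absolute constant $\epsilon_{\ast} > 0$ such that the following holds. Let $\epsilon \in (0,\epsilon_{\ast}]$, and put
\[ M := \epsilon^{-1/1000} \quad \text{and} \quad I_{0} := [1/M,1]. \]
Assume that $P$ is $(N,\epsilon)$-uniform over $I_{0}$ with profile $\lambda$. Let $\ell,m$ be $C^{1}$-functions on $I_{0}$ satisfying
\[ |\ell|,|\ell'| \leq \tfrac{1}{4}, \qquad \tfrac{1}{2}M^{-2} \leq m \leq 1, \qquad |m'| \leq 2. \]
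Then there exist $a,b \in [-\tfrac{1}{4},\tfrac{1}{4}]$ such that, with $g(x) := \ell(x) + m(x)(a + bx)$, the set
\[ P' := \big\{\big(x,\tfrac{N}{M}(y - g(x))\big) : (x,y) \in P, \ x \in I_{0}\big\} \]
is $(M,M^{-1/10})$-uniform over $I_{0}$ with profile $\lambda$.
\end{proposition}

\begin{proof}
Fix a smooth probability density $\varphi$ supported on $[-\tfrac{1}{4},\tfrac{1}{4}]$, and choose $a,b$ independently with density $\varphi$. Then $|g| \leq \tfrac{3}{4}$ and $|g'| \leq 2$ on $I_{0}$. Put
\[ w := M/N \leq \epsilon^{0.999} \quad \text{and} \quad \tau := \epsilon^{1/9}. \]
For $p = (x_{p},y_{p}) \in P$ with $x_{p} \in I_{0}$, write $v_{p} := (y_{p} - g(x_{p}))/w$. We say that $p$ \emph{survives} if $|v_{p}| \leq 1$. Only surviving points affect the conclusion, and they all satisfy $|y_{p}| \leq 1$. So we may assume that $P \subset I_{0} \times [-1,1]$. Below, $I,I' \subset I_{0}$ and $J \subset [-1,1]$ are intervals.

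\smallskip
\emph{Step 1: single points.}
For $x \in I_{0}$ and $|y| \leq 2$, let
\[ z(x,y) := (y - \ell(x))/m(x). \]
Then $|\nabla z| \lesssim M^{4}$. The random variable $g(x)$ has density
\[ \rho_{1}(x,y) = \frac{1}{m(x)} \int \varphi(z(x,y) - bx)\varphi(b) \, db. \]
This function vanishes for $|y| > \tfrac{3}{4}$. Its supremum norm and its Lipschitz constant in $(x,y)$ are $\lesssim M^{6}$. By \eqref{eq:lip},
\begin{equation}\label{eq:first}
\E|P' \cap (I \times J)| = w\int_{J} \sum_{p \,:\, x_{p} \in I} \rho_{1}(x_{p},y_{p} - wv) \, dv = M\lambda(I)|J| + O(M^{-99}).
\end{equation}

\smallskip
\emph{Step 2: far pairs.}
An ordered pair of distinct points $p,p' \in P$ is called \emph{far} if $|x_{p} - x_{p'}| \geq \tau$, and \emph{near} otherwise. For $x \neq x'$, the vector $(g(x),g(x'))$ has density
\[ \rho_{2}(x,y,x',y') = \frac{\varphi(\alpha)\varphi(\beta)}{m(x)m(x')|x - x'|}, \]
where
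\[ \beta = \frac{z(x,y) - z(x',y')}{x - x'} \quad \text{and} \quad \alpha = z(x,y) - \beta x. \]
If $|x - x'| \geq \tau/2$ and $|\beta| \leq \tfrac{1}{4}$, then $|\nabla \alpha| + |\nabla \beta| \lesssim M^{4}/\tau$.

Let $\chi \colon \R \to [0,1]$ be a $(2/\tau)$-Lipschitz function which vanishes on $[-\tau/2,\tau/2]$ and equals $1$ outside $(-\tau,\tau)$. The supremum norm and Lipschitz constant of $\chi(x - x')\rho_{2}$ are $\lesssim M^{8}\tau^{-2}$, and
\[ \epsilon^{1/3}M^{8}\tau^{-2} = \epsilon^{1/9}M^{8} \leq M^{-103}. \]
Apply \eqref{eq:lip} first in the variables $(x,y)$ and then in $(x',y')$. Since $\rho_{2}$ is a probability density in $(y,y')$, we find
\[ \frac{1}{N^{2}} \sum_{\substack{(p,p') \text{ far} \\ x_{p} \in I, \, x_{p'} \in I'}} \rho_{2}(x_{p},y_{p} - wv,x_{p'},y_{p'} - wv') \leq \lambda(I)\lambda(I') + M^{-100} \]
for all $v,v' \in [-1,1]$. Consequently, for every Borel function $\Psi \geq 0$ vanishing outside $[-1,1]^{2}$,
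\begin{equation}\label{eq:far}
\E \sum_{\substack{(p,p') \text{ far} \\ x_{p} \in I, \, x_{p'} \in I'}} \Psi(v_{p},v_{p'}) \leq M^{2}\big(\lambda(I)\lambda(I') + M^{-100}\big) \int \Psi.
\end{equation}

\smallskip
\emph{Step 3: near pairs.}
Let $(p,p')$ be a near pair. If both points survive for some choice of $a,b$, then $|y_{p} - y_{p'}| \leq 2|x_{p} - x_{p'}| + 2w$, and therefore
\[ |p - p'| \leq 3|x_{p} - x_{p'}| + 2w \leq \epsilon^{1/10}. \]
By the formulae for $\rho_{1}$ and $\rho_{2}$, the probability that both survive is
\[ \lesssim \min\Big\{M^{2}w, \frac{M^{4}w^{2}}{|x_{p} - x_{p'}|}\Big\} \lesssim \frac{M^{4}w^{2}}{|x_{p} - x_{p'}| + w} \lesssim \frac{M^{4}w^{2}}{|p - p'|}. \]
Using (U2) for $P$, we deduce that
\begin{equation}\label{eq:near}
\E|\{\text{near pairs of surviving points}\}| \lesssim M^{6}\epsilon^{1/20} = M^{-44}.
\end{equation}

\smallskip
\emph{Step 4: condition \textup{(U1)} for $P'$.}
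Write $\epsilon' := M^{-1/10}$ and $Z := |P' \cap (I \times J)|$. Expand $Z^{2}$ into diagonal terms, far pairs and near pairs. Then \eqref{eq:first}, \eqref{eq:far} and \eqref{eq:near} give
\[ \E\big(Z - M\lambda(I)|J|\big)^{2} \lesssim M. \]
Partition $I_{0}$ and $[-1,1]$ into $\lesssim 1/\epsilon'$ intervals of length at most $\epsilon'/(100A)$. There are $\lesssim (\epsilon')^{-4}$ closed rectangles with corners in the resulting grid. By Chebyshev's inequality, all of them satisfy
\[ |Z/M - \lambda(I)|J|| \leq \epsilon'/2, \]
outside an event of probability $\lesssim M^{-1}(\epsilon')^{-6} = M^{-2/5}$. Approximating a general rectangle by grid rectangles from inside and outside yields (U1).

\smallskip
\emph{Step 5: condition \textup{(U2)} for $P'$.}
By \eqref{eq:near}, no near pair survives outside an event of probability $\lesssim M^{-44}$. The images in $P'$ of a far pair are at distance at least $(\tau + |v_{p} - v_{p'}|)/2$.

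Let $\sigma := (\epsilon')^{1/10} = M^{-1/100}$, and partition $I_{0}$ into intervals of length $\sim \sigma$. There are $\lesssim 1/\sigma$ pairs $(I,I')$ of these intervals at distance at most $\sigma$. Apply \eqref{eq:far} to each of them, with $\Psi(v,v') = (\tau + |v - v'|)^{-1}$ on $[-1,1]^{2}$. The expected contribution of the far pairs to the sum in (U2) is then
\[ \lesssim \sigma^{-1} \cdot M^{2}(\sigma^{2} + M^{-100})\log(1/\tau) \lesssim M^{2}\sigma \log M. \]
By Markov's inequality, this contribution is at most $\sigma^{1/2}M^{2} = (\epsilon')^{1/20}M^{2}$ outside an event of probability $\lesssim \sigma^{1/2}\log M$.

If $\epsilon_{\ast}$ is small enough, the three exceptional events have total probability less than $1$. This completes the proof.
\end{proof}

\section{Proofs of the quantitative theorems}

\subsection{Cubic graphs}

\begin{proof}[Proof of Theorem \ref{thmC}]
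Apply Proposition \ref{prop:start}, and let $\lambda$ be the resulting profile.

We first choose the base point. Put $\kappa := \lambda(\R)/8 \gtrsim n^{-3\eta}$, and let $x_{0}$ minimise the function
\[ x \mapsto \lambda((-\infty,x]) - \kappa x \]
on $[-1,2]$. The values at the endpoints are $\kappa$ and $6\kappa$, so $x_{0} < 2$. Minimality gives $\lambda([x_{0},x]) \geq \kappa(x - x_{0})$ for $x \in [x_{0},2]$. Since $\lambda$ is supported on $[0,\tfrac{3}{2}]$, this forces $x_{0} < \tfrac{3}{2}$. After translating the $x$-coordinate so that $x_{0} = 0$, we have
\begin{equation}\label{eq:density}
\lambda([0,u]) \geq \kappa u, \qquad 0 \leq u \leq \tfrac{1}{2}.
\end{equation}

For $0 \leq j \leq k$, define
\[ N_{j} := n^{10^{-4j-5}} \quad \text{and} \quad H_{j} := N_{j}/n. \]
These parameters satisfy
\[ N_{0}^{-1000} = n^{-1/100}, \qquad N_{j}^{-1000} = N_{j-1}^{-1/10} \ \ (j \geq 1), \qquad N_{k} = n^{10\eta}. \]
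In particular, all the numbers $N_{j}$ exceed any given absolute constant if $C$ is large enough.

We construct polynomials $G_{0},\ldots,G_{k}$ of degree at most $3$ such that
\[ P_{j} := \{(x,(y - G_{j}(x))/H_{j}) : (x,y) \in P\} \]
is $(N_{j},N_{j}^{-1/10})$-uniform over $[1/N_{j},1]$ with profile $\lambda$. To obtain $G_{0}$, apply Proposition \ref{prop:resample} to the set from Proposition \ref{prop:start}, with $\ell \equiv 0$ and $m \equiv 1$. The polynomial $G_{0}$ is affine, and in the original coordinates its coefficients lie in $[-4,4]$.

Assume that $G_{j-1}$ has been constructed, where $1 \leq j \leq k$. Let $u := N_{j}^{-2}$. Since $u \leq n^{-20\eta}$, estimate \eqref{eq:density} gives
\[ \lambda([u^{2},u]) \geq \kappa u - Au^{2} \geq u^{2}. \]
Also $u^{2} \geq 1/N_{j-1}$ and $u^{4}/2 > N_{j-1}^{-1/10}$. Hence (U1) provides a point
\[ (x_{j},v_{j}) \in P_{j-1} \cap \big([u^{2},u] \times [-u^{2}/4,u^{2}/4]\big). \]
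Let $(x_{j},y_{j}) \in P$ be the corresponding original point. Apply Proposition \ref{prop:resample} to $P_{j-1}$, with $M = N_{j}$ and
\[ \ell(x) := (v_{j}/x_{j})x, \qquad m(x) := x(x - x_{j}). \]
The hypotheses hold because $|v_{j}/x_{j}| \leq \tfrac{1}{4}$ and $x_{j} \leq 1/(2N_{j})$. The proposition produces a polynomial $g_{j}$ of degree at most $3$, with coefficients $O(1)$, which satisfies
\begin{equation}\label{eq:gj}
g_{j}(x_{j}) = v_{j} \quad \text{and} \quad |g_{j}(x)| \leq x \text{ for } x \in [0,1].
\end{equation}
Set $G_{j} := G_{j-1} + H_{j-1}g_{j}$. Then $P_{j}$ has the required uniformity, and $y_{j} = G_{j}(x_{j})$. This completes the construction.

The points $(x_{j},y_{j})$, $1 \leq j \leq k$, are distinct, since
\[ x_{j} \leq N_{j}^{-2} < N_{j+1}^{-4} \leq x_{j+1}, \qquad 1 \leq j < k. \]
By \eqref{eq:gj}, the later corrections hardly move the curve above $x_{j}$:
\[ |y_{j} - G_{k}(x_{j})| \leq \sum_{i = j+1}^{k} H_{i-1}x_{j} \leq 2H_{j}N_{j}^{-2} = \frac{2}{nN_{j}} \leq 2n^{-1-10\eta}. \]
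Finally, the coefficients of $g := G_{k} - G_{0}$ are $O(H_{0}) = O(n^{-9/10})$, also after translating back. The theorem follows.
\end{proof}

\subsection{Elliptic annuli}
A very small cubic perturbation of a parabola is almost a conic. A fixed projective map turns these conics into ellipses.

\begin{proof}[Proof of Theorem \ref{thmB}]
Discs are elliptic annuli, so we may assume that every disc of area $n^{-1-\eta}$ contains fewer than $k$ points of $P$. Then every disc of radius $n^{-1/2}$ contains $\lesssim kn^{\eta}$ points. For $n$ large, it follows that $P$ has an $n^{-1/2}$-separated subset $P_{\ast}$ with $|P_{\ast}| \geq n^{1-3\eta}$.

For $z = (z_{1},z_{2}) \in [0,1]^{2}$, write
\[ d(z) := 2 - z_{2}/100, \qquad (X,Y) := z/d(z), \qquad \Phi(z) := (X,Y - X^{2}). \]
Then $\Phi$ maps $[0,1]^{2}$ into $[0,1] \times [-1,1]$. From $z = 2(X,Y)/(1 + Y/100)$ and $0 \leq X,Y \leq 0.51$, one sees that $|\Phi(z) - \Phi(z')| \geq |z - z'|/10$. So Theorem \ref{thmC} applies to $\Phi(P_{\ast})$. It gives $k$ points of $P$ at which
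\[ |Y - X^{2} - a - bX - c_{0} - c_{1}X - c_{2}X^{2} - c_{3}X^{3}| \leq h := 2n^{-1-10\eta}, \]
where $|a|,|b| \leq 4$ and $|c_{i}| \lesssim n^{-9/10}$.

At these points $X^{2} = Y - a - bX + O(n^{-9/10})$. Replacing $c_{3}X^{3}$ by $c_{3}X(Y - a - bX)$ therefore costs only $O(n^{-9/5})$. Thus $|F| \leq 2h$ at the $k$ points, where
\[ F(X,Y) := Y - X^{2} - a - bX - c_{0} - c_{1}X - c_{2}X^{2} - c_{3}X(Y - a - bX). \]
The function $Q(z) := d(z)^{2}F(z/d(z))$ is a quadratic polynomial in $z$. Up to errors $O(n^{-9/10})$ in the coefficients, its homogeneous part of degree $2$ is
\[ -\Big(z_{1}^{2} - \frac{b}{100}z_{1}z_{2} + \Big(\frac{1}{100} + \frac{a}{10^{4}}\Big)z_{2}^{2}\Big). \]
This form is negative definite, uniformly for $|a|,|b| \leq 4$. Hence
\[ Q(z) = Q(z_{0}) - |T(z - z_{0})|^{2} \]
for some $z_{0} \in \R^{2}$ and some linear map $T$ with $|\det T| \sim 1$. The set $\{|Q| \leq 8h\}$ contains our $k$ points, and it is an elliptic annulus of area $\lesssim h$. For $n$ large, this area is at most $n^{-1-\eta}$.
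\end{proof}

\section{Proof of the theorem on circular arcs}

This section proves Theorem \ref{thmA}, and is independent of the previous three. We make a counter assumption: there exist $k \geq 3$, $\epsilon > 0$, and sets $P_{n} \subset [0,1]^{2}$ with $|P_{n}| = n$, for infinitely many $n$, such that
\begin{equation}\label{eq:counter}
|P_{n} \cap S| \leq k - 1 \quad \text{for all annular sectors $S$ of area at most $\epsilon/n$.}
\end{equation}

\subsection{Passing to a limit}

\begin{definition}
A \emph{bent rectangle} is a set of the form
\[ S(I,g) := \{(x,y) : x \in I \text{ and } |y - g(x)| < 1/|I|\}, \]
where $I$ is a non-empty bounded open interval, and $g$ is a polynomial of degree at most $2$. Let $\mathcal{X}$ be the set of integer-valued Radon measures $\mu$ on $\R^{2}$ such that $\mu(S) \leq k - 1$ for all bent rectangles $S$.
\end{definition}

Every $\mu \in \mathcal{X}$ satisfies
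\begin{equation}\label{eq:bounded}
\mu(I \times J) \lesssim k(1 + |I||J|) \quad \text{and} \quad \mu(\{x\} \times \R) \leq k - 1
\end{equation}
for all bounded intervals $I,J$ and all $x \in \R$. The first bound follows by covering $I \times J$ with bent rectangles. The second holds because every vertical segment is contained in a bent rectangle.

Since bent rectangles are open, $\mathcal{X}$ is compact and metrisable in the vague topology. For $\phi \in C_{c}(\R^{2})$, the map $\mu \mapsto \int \phi \, d\mu$ is continuous on $\mathcal{X}$. For $K \subset \R^{2}$ compact, the sets $\{\mu : \mu(K) \geq j\}$ are closed. The \emph{intensity} of a Borel probability measure $\Prob$ on $\mathcal{X}$ is the measure $B \mapsto \int \mu(B) \, d\Prob(\mu)$.

\begin{lemma}\label{lem:limit}
There is a probability measure on $\mathcal{X}$ whose intensity is a positive multiple of $\Leb$.
\end{lemma}

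\begin{proof}
Let $\alpha := \epsilon/100$, and fix $T \geq 1$. For $n$ large, some horizontal strip of height $\alpha T^{2}/n$ contains $m_{T} := \lceil \alpha T^{2}/2 \rceil$ points of $P_{n}$. Translate these points vertically into $[0,1] \times [0,\alpha T^{2}/n]$, and then map them into $[0,T]^{2}$ by
\[ (x,y) \mapsto (Tx,ny/(\alpha T)). \]
Along a subsequence of $n$, the counting measures of the images converge to an integer-valued measure $\mu_{T}$ of mass $m_{T}$.

We claim that $\mu_{T} \in \mathcal{X}$. Suppose instead that $\mu_{T}(S(I,g)) \geq k$. After a small perturbation, we may assume that $\deg g = 2$. Write $I' := I/T$ and $w := \alpha/(n|I'|)$. For large $n$ in the subsequence, $k$ of the translated points $z = (x,y)$ satisfy
\[ x \in I' \quad \text{and} \quad |y - (c_{0} + c_{1}x + c_{2}x^{2})/n| < w. \]
Here $c_{0},c_{1},c_{2}$ do not depend on $n$, and $c_{2} \neq 0$. Since $|y| \leq \alpha T^{2}/n$, we have $c_{2}y^{2}/n = o(w)$. Therefore
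\[ \frac{|c_{2}|}{n} \big||z - z_{n}|^{2} - R_{n}^{2}\big| = \Big|y - \frac{c_{0} + c_{1}x + c_{2}(x^{2} + y^{2})}{n}\Big| \leq 2w, \]
where
\[ z_{n} := \frac{(-c_{1},n)}{2c_{2}} \quad \text{and} \quad R_{n} := \Big(|z_{n}|^{2} - \frac{c_{0}}{c_{2}}\Big)^{1/2} = (1 + o(1))\frac{n}{2|c_{2}|}. \]
It follows that $||z - z_{n}| - R_{n}| \leq 3w$ for $n$ large. Seen from $z_{n}$, the $k$ points lie within an angle of size $2|I'|/R_{n}$. So they lie in an annular sector of area $12|I'|w = 12\alpha/n$. This contradicts \eqref{eq:counter}, and proves the claim.

Now translate $\mu_{T}$ by $-v$, where $v$ is uniformly distributed on $[-\sqrt{T},T + \sqrt{T}]^{2}$. The result is a random element of $\mathcal{X}$ whose intensity on $B(0,\sqrt{T})$ equals $m_{T}(T + 2\sqrt{T})^{-2}\Leb$. Any weak limit of these distributions as $T \to \infty$ has intensity $(\alpha/2)\Leb$.
\end{proof}

\subsection{Adding a point at the origin}
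Let $U := (0,\infty) \times \R$. For $j \geq 0$ and $\rho > 0$, let $\mathcal{P}_{j}(\rho)$ consist of the probability measures on
\[ \mathcal{X}_{j} := \{\mu \in \mathcal{X} : \mu(\{0\}) \geq j\} \]
whose intensity is at least $\rho\Leb$ on $U$. This set is convex and weakly compact.

\begin{proposition}\label{prop:add}
If $\mathcal{P}_{j}(\rho) \neq \emptyset$, then $\mathcal{P}_{j+1}(\rho/2) \neq \emptyset$.
\end{proposition}

\begin{proof}
Consider the \emph{shears} and \emph{dilations}
\[ (x,y) \mapsto (x,y + ax + bx^{2}), \quad a,b \in \R, \qquad (x,y) \mapsto (sx,y/s), \quad s > 0. \]
They preserve the origin, the set $U$, Lebesgue measure, and the family of bent rectangles. So they act on $\mathcal{P}_{j}(\rho)$ by continuous affine maps.

The Markov-Kakutani theorem says that a commuting family of continuous affine self-maps of a non-empty compact convex set has a common fixed point. Apply it first to the shears. The dilations normalise the group of shears, so they preserve the set of shear-invariant elements, and the theorem can be applied a second time. We obtain $\Prob \in \mathcal{P}_{j}(\rho)$ which is invariant under both families. Write $\E$ for the expectation under $\Prob$.

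By shear invariance, the intensity of $\Prob$ on $U$ has the form $d\nu(x) \, dy$. By dilation invariance, $\nu(sI) = s\nu(I)$ for all intervals $I \subset (0,\infty)$ and $s > 0$. Hence the intensity on $U$ equals $\rho_{1}\Leb$ for some $\rho_{1} \in [\rho,\infty)$.

\smallskip
\emph{Step 1: the pair correlation.}
Consider the measure $\E(\mu \times \mu)$ on
\[ V := \{((x,y),(x',y')) \in U \times U : x \neq x'\}. \]
Introduce coordinates $(x,x',a,b)$ on $V$ by
\[ y = ax + bx^{2} \quad \text{and} \quad y' = ax' + b(x')^{2}. \]
In these coordinates, the shears act as all the translations in $(a,b)$. This is the step which requires the bending. It follows that $\E(\mu \times \mu)$ has the form $d\sigma(x,x') \, dy \, dy'$ on $V$.

If $I,I' \subset (0,\infty)$ are disjoint compact intervals, then \eqref{eq:bounded} gives
\[ \sigma(I \times I')Y^{2} \lesssim k^{2}(1 + |I|Y)(1 + |I'|Y), \qquad Y > 0. \]
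Letting $Y \to \infty$ shows that $\sigma$ has a bounded density. By dilation invariance and symmetry, there is a bounded even function $h \geq 0$ on $\R$ such that
\begin{equation}\label{eq:pair}
\E(\mu \times \mu) = h(\log x - \log x') \, dx \, dy \, dx' \, dy' \quad \text{on } V.
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $h$.}
For $L,Y > 0$, let
\[ Z := \int_{[1,e^{L}] \times [0,Y]} x^{-1} \, d\mu(x,y). \]
Then $\E Z = \rho_{1}LY$. By \eqref{eq:bounded}, the pairs with $x = x'$ contribute at most $(k - 1)Z$ to $Z^{2}$. So Cauchy-Schwarz and \eqref{eq:pair} yield
\[ (\rho_{1}LY)^{2} \leq \E Z^{2} \leq Y^{2}\int_{0}^{L}\int_{0}^{L} h(t - t') \, dt \, dt' + k\rho_{1}LY. \]
Dividing by $Y^{2}$ and letting $Y \to \infty$, we obtain
\begin{equation}\label{eq:hlower}
\frac{1}{L}\int_{0}^{L} h(t) \, dt \geq \frac{\rho_{1}^{2}}{2}, \qquad L > 0.
\end{equation}

\smallskip
\emph{Step 3: conditioning on a nearby point.}
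Define
\[ W_{L}(\mu) := \frac{1}{\rho_{1}}\int_{[e^{-L},1] \times [0,1/L]} x^{-1} \, d\mu(x,y). \]
Then $\E W_{L} = 1$, so $d\Prob_{L} := W_{L} \, d\Prob$ is a probability measure on $\mathcal{X}_{j}$. Let $\Prob'$ be a weak limit of the measures $\Prob_{L}$ along some sequence $L \to \infty$. We claim that $\Prob' \in \mathcal{P}_{j+1}(\rho/2)$.

Fix $r \in (0,1)$ and $L \geq 1/r$. If $\mu \in \mathcal{X}_{j}$ and $\mu([0,r]^{2}) \leq j$, then $\mu$ has no mass in $(0,r] \times [0,1/L]$. Therefore
\[ \Prob_{L}\{\mu : \mu([0,r]^{2}) \leq j\} \leq \frac{1}{\rho_{1}} \, \E\int_{[r,1] \times [0,1/L]} x^{-1} \, d\mu = \frac{\log(1/r)}{L}. \]
The complementary event $\{\mu : \mu([0,r]^{2}) \geq j + 1\}$ is closed, so it has full $\Prob'$ measure. Letting $r \to 0$ shows that $\Prob'(\mathcal{X}_{j+1}) = 1$.

Finally, let $\phi \in C_{c}(U)$ be non-negative. By \eqref{eq:pair},
\[ \iint \phi \, d\mu \, d\Prob_{L}(\mu) \geq \frac{1}{\rho_{1}}\iint \phi(x,y) \Big(\frac{1}{L}\int_{0}^{L} h(t + \log x) \, dt\Big) \, dx \, dy. \]
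The function $h$ is bounded, and $\log x$ is bounded on the support of $\phi$. So \eqref{eq:hlower} implies that the lower limit of the right hand side is at least $(\rho_{1}/2)\int \phi$. Thus the intensity of $\Prob'$ on $U$ is at least $(\rho/2)\Leb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Under the counter assumption \eqref{eq:counter}, Lemma \ref{lem:limit} shows that $\mathcal{P}_{0}(\rho) \neq \emptyset$ for some $\rho > 0$. Applying Proposition \ref{prop:add} $k$ times gives $\mathcal{P}_{k}(2^{-k}\rho) \neq \emptyset$. In particular, some $\mu \in \mathcal{X}$ satisfies $\mu(\{0\}) \geq k$. This is impossible, because the origin lies in a bent rectangle.
\end{proof}

\end{document}
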